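# Exact Localization Threshold and Collapse of the Multifractal Window in the Spiral Quasiperiodic Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the phase diagram of an Aubry–André (AA) chain laid on a spiral, with hopping amplitudes that decay exponentially with bond length. Numerical work on this model reported a lowered localization threshold and a finite window of multifractal states. We prove that the threshold is $\lambda_c=2t_0\exp[-(a/\xi)\sqrt{1+(n\Delta\theta)^2}\,]$ and that the window shrinks to this one point as the length $L$ grows. For all but a vanishing fraction of eigenstates, the generalized dimensions $D_q$ tend to 1 below $\lambda_c$ and to 0 above it. At $\lambda_c$ the spiral has an effect that no uniform change of hopping reproduces. Its weak hopping gradient confines the critical states, which become stretched-exponentially small outside $L^{5/6+\varepsilon}$ sites. Their dimensions lie between a positive constant and $5/6$ for every $q>0$, whereas in the straight critical chain $D_q\to1$ as $q\to0$.

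## I. Introduction

Quasiperiodic lattices can localize waves without randomness. The standard example is the AA chain [1,2]. Its states are extended when the potential amplitude $\lambda$ is less than twice the hopping, and localized when it is larger [3]. Critical states occur at the self-dual point in between. The transition has been observed in cold atoms [4] and waveguide arrays [5].

When hopping depends on distance, the shape of the chain becomes a control parameter. Sharma [6] placed the AA chain on a spiral and studied its participation ratios numerically. That work found a threshold $\lambda_c\sim2t_{\rm eff}(\Delta\theta)$, with $t_{\rm eff}$ undetermined. It also concluded that the spiral broadens the critical point into a finite multifractal region.

The spiral turns out to be a $1/x$ perturbation of a straight chain. Damanik, Li, You and Zhou [7] proved stability of absolutely continuous spectrum under perturbations with finite first moment, and of localization under exponentially decaying ones. Neither class contains a $1/x$ tail, and neither result concerns the critical point. There the closest work is numerical: a weak uniform field localizes the critical ground state [8,9].

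For the straight critical chain, the chiral gauge [10–12] gives the bound $1/2$ on the Hausdorff dimension of the spectrum [12]. Recent work treats lower bounds on this dimension through power-law estimates [13], and the diffusion exponent [14]. We use the chiral gauge, the generating-function idea of Wiegmann and Zabrodin [11], the norm comparison of Jitomirskaya and Last [15], and a local analogue of the Last–Wilkinson sum rule [16].

Here we classify the typical eigenstates of the spiral chain at every $\lambda>0$. The result fixes the threshold of Ref. [6] exactly and corrects its conclusion about the window. It also shows that the geometry changes the critical states themselves.

## II. Model and Hamiltonian

The open chain of Ref. [6] is

$$H=\sum_{x=0}^{L-2}t_x\,(c_{x+1}^\dagger c_x+{\rm H.c.})+\sum_{x=0}^{L-1}V_x\,c_x^\dagger c_x .\tag{1}$$

### A. Spiral embedding

Site $x$ has radius $ax$ and polar angle $\kappa\sum_{k=1}^x1/k$, where $\kappa=n\Delta\theta$. (From now on $n$ denotes a number of sites.) The hopping is $t_x=t_0e^{-d_x/\xi}$, and the law of cosines gives the bond length:

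$$d_x^2=a^2\Big[1+4x(x+1)\sin^2\frac{\kappa}{2(x+1)}\Big]=a^2\Big[1+\kappa^2-\frac{\kappa^2}{x}+O(x^{-2})\Big].$$

Hence

$$\tau_x\equiv\frac{t_x}{t_\infty}=1+\frac gx+O(x^{-2}),\qquad t_\infty=t_0e^{-(a/\xi)\sqrt{1+\kappa^2}},\qquad g=\frac{a\kappa^2}{2\xi\sqrt{1+\kappa^2}}.\tag{2}$$

In the proofs, energies are measured in units of $t_\infty$.

### B. Quasiperiodic modulation

The potential is $V_x=\lambda\cos(2\pi\beta x+\phi)$ with $\beta=(\sqrt5-1)/2$. Put $v=\lambda/2t_\infty$ and $\omega=e^{2\pi i\beta}$.

Let $H^0$ be the straight chain with $\tau_x\equiv1$. Write $\Sigma$ for its spectrum and $N$ for its integrated density of states, also regarded as a measure. Its Lyapunov exponent is given by the Thouless formula

$$\gamma(z)=\int\ln|z-s|\,dN(s).\tag{3}$$

We use the following known facts.

* One has $\gamma\ge\max(0,\ln v)$, with equality on $\Sigma$ [17]. Transfer matrices over $n$ sites have norm at most $e^{n(\gamma+o(1))}$, uniformly in $\phi$ [18].
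* $N$ is continuous. It is absolutely continuous for $v\ne1$ [19].
* For $v>1$ and almost every $\phi$, $H^0$ has a basis of exponentially decaying eigenvectors [3].
* If $k$ is a Fibonacci number, the Denjoy–Koksma inequality [20] gives

$$\Big|\frac1k\sum_{j<k}f(\vartheta+2\pi\beta j)-\int f\frac{d\vartheta}{2\pi}\Big|\le\frac{{\rm Var}f}{k}.\tag{4}$$

* The distance from $j\beta$ to $\mathbb Z$ is at least $1/(3|j|)$ for $j\neq0$. So if the indices of $z_j$ differ by at most $m$, and $x$ runs over $M$ consecutive integers, the Montgomery–Vaughan inequality [21] gives

$$\Big|\sum_x\Big|\sum_jz_j\omega^{jx}\Big|^2-M\sum_j|z_j|^2\Big|\le3m\sum_j|z_j|^2.\tag{5}$$

### C. Phase diagram and fractal dimensions

For a real normalized eigenstate and $q>0$, $q\ne1$, define

$${\rm IPR}_q=\sum_x|\psi_x|^{2q},\qquad D_q=\frac{\ln{\rm IPR}_q}{(1-q)\ln L}.$$

**Theorem.** *Let*

$$\lambda_c=2t_0\exp\!\Big[-\frac a\xi\sqrt{1+\kappa^2}\Big].\tag{6}$$

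*Fix $\lambda,\eta,\varepsilon>0$. There are $c,C>0$ such that, for all large $L$ and every $\phi$, all but $\eta L$ eigenstates of (1) behave as follows.*

*(a) If $\lambda<\lambda_c$, then $c/L\le\psi_x^2+\psi_{x+1}^2\le C/L$ for all $x$.*

*(b) If $\lambda>\lambda_c$, then $|\psi_x|\le e^{-L^c}$ outside a set of at most $L^\varepsilon$ sites.*

*(c) If $\lambda=\lambda_c$ and $\kappa\ne0$, then $|\psi_x|\le e^{-L^c}$ outside a set of at most $L^{5/6+\varepsilon}$ sites. Moreover $\psi_x^2\le L^{-d_*}$ for all $x$, where $d_*>0$ is an absolute constant.*

*(d) If $\lambda=\lambda_c$ and $\kappa=0$, then $\psi_x^2+\psi_{x+1}^2\ge L^{-C}$ for all $x$.*

Inserting these bounds in ${\rm IPR}_q$ gives, up to errors that vanish as $L\to\infty$ and then $\varepsilon\to0$:

| Regime | Typical eigenstates |
|---|---|
| $\lambda<\lambda_c$ | $D_q=1$ |
| $\lambda=\lambda_c$, spiral | $d_*\le D_q\le5/6$ |
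| $\lambda=\lambda_c$, straight | $D_q\ge1-Cq$ for small $q$ |
| $\lambda>\lambda_c$ | $D_q=0$ |

Reference [6] shows an extended, a multifractal and a localized state at $\lambda=0.1$, $0.25$ and $1$, for $\kappa=0.285$, $\xi=0.5$ and $t_0=a=1$. Equation (6) gives $\lambda_c=0.24995$ there. The multifractal example thus lies almost exactly at the threshold, where $1/\ln(\lambda/\lambda_c)$ is about 5000 sites.

The rest of this section proves the theorem. Throughout, $\delta>0$ is small and fixed and $L$ is large. Constants do not depend on $L$ or $\phi$, and in exponents $C\delta$ the constant is absolute. A *block* $B$ is a set of consecutive sites, $H_B$ is the restriction of $H$ to it, and $\|\cdot\|_B$ is the norm on it. We write $[s\pm r]=[s-r,s+r]$, and $\asymp$ means equality up to constant factors.

### D. Level counting and barriers

**Lemma 1.** *Consider a chain whose onsite energies and squared hoppings are real trigonometric polynomials of degree at most one in $\vartheta+2\pi\beta x$. Suppose its integrated density of states $\mathcal N$ is continuous. Then the number $\mathcal N_n(E,\vartheta)$ of eigenvalues $\le E$ on $n$ consecutive sites obeys $|\mathcal N_n-n\mathcal N(E)|\le C_\delta n^\delta$, with $C_\delta$ depending only on $\delta$.*

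*Proof.* By continuity we may assume that the hoppings never vanish and that no block determinant at $E$ vanishes identically in $\vartheta$. The $n$-site determinant has at most $2n$ zeros in $\vartheta$, and eigenvalues are simple. So ${\rm Var}_\vartheta\,\mathcal N_n\le4n$.

Cutting a bond changes a count by at most one. With $\vartheta_j=\vartheta+2\pi\beta j$, this has two consequences. The mean of $\mathcal N_n$ is within 1 of $n\mathcal N$, and

$$|\mathcal N_n(\vartheta)-\mathcal N_n(\vartheta_j)|\le|\mathcal N_j(\vartheta)-\mathcal N_j(\vartheta_n)|+2.$$

Let $e_n$ be the largest counting error over all phases and lengths up to $n$. Averaging over $j<k$ and using (4) gives $e_n\le2e_k+4n/k+3$. Choose a Fibonacci number $k\in[n/2A,n/A]$ and iterate. Then $e_n\le C_An^{\ln2/\ln A}$, and $A$ is arbitrary. ∎

All such counting errors are below $L^\delta$ for large $L$. Also, if $B\subset[X,L)$, the eigenvalues of $H_B$ and $H_B^0$ differ by at most $C/X$.

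**Lemma 2.** *Uniformly in compact $G\subset\Sigma$, at least $LN(G)-o(L)$ eigenvalues of $H$ lie within $CL^{-1+2\delta}$ of $G$.*

*Proof.* Take $X=L^{1-2\delta}$ and $B=[X,L)$. The $C/X$-neighborhood of $G$ has $O(X)$ components. Each component $J$ contains at least $|B|N(G\cap J)-2L^\delta$ eigenvalues of $H_B$. Reattaching the first $X$ sites loses at most two eigenvalues per component. The total error is $O(XL^\delta)=o(L)$. ∎

Let $P(j,k)$ be the solution of the eigenvalue equation in $k$ with $P(j,j)=0$ and $P(j,j+1)=1/\tau_j$. This kernel is antisymmetric. For $j<k$,

$$P(j,k)=\det(E-H_{(j,k)})\Big/\prod_{j\le x<k}\tau_x,$$

where $(j,k)$ denotes the sites strictly between $j$ and $k$. The solution of $(H-E)\varphi=f$ that vanishes on the left is

$$\varphi_k=(\mathcal Vf)_k=\sum_{j<k}P(j,k)f_j.\tag{7}$$

In particular, $\mathcal V_{E+z}=\mathcal V_E+z\mathcal V_E\mathcal V_{E+z}$. We call $[j,k]$ a *barrier of strength $R$* if $|P(j,k)|\ge R$.

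**Lemma 3.** *Let $E_1,\dots,E_n$ be the eigenvalues on the interior of a block $[x_-,x_+]$. Suppose at most $m$ of them lie within $w\le1$ of $E$. Put*

$$\Lambda=\sum_l\ln\max(|E-E_l|,w)-\sum_{x_-\le x<x_+}\ln\tau_x,$$

*and let $R$ be the maximum of 1 and all $|P(j,k)|$ in the block. Then*

$$(m+1)\ln R\ge\Lambda-m\ln(2n/w)-\ln4.\tag{8}$$

*Proof.* Let $|z|=w/(2nR)$. The equation for $\mathcal V_{E+z}$ gives $|P_{E+z}(x_-,x_+)|\le2R$. Now factor the determinant. The factors from eigenvalues farther than $w$ retain at least half of their product at $z=0$. The other factors form a monic polynomial in $z$, whose maximum on the circle is at least $|z|^m$. Hence $2R\ge\frac12|z|^me^\Lambda$. ∎

**Lemma 4.** *Disjoint barriers $[j_l,k_l]$ of strength $R$, numbered from left to right, split a normalized eigenstate as $\psi=\sum_l\psi^{(l)}$. Here $\psi^{(l)}$ is supported in $(j_l,k_{l+1})$, and the two outer pieces extend to the ends of the chain. Call a piece* large *if its norm exceeds $R^{-1/2}$. Then:*

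*(i) $|\psi_x|\le2R^{-1/2}$ outside the supports of the large pieces.*

*(ii) If a block $B$ contains the supports of $M$ large pieces, then $H_B$ has at least $M/2$ eigenvalues within $2R^{-1/2}$ of $E$.*

*Proof.* On a barrier,

$$\psi_x=\frac{\psi_jP(x,k)+\psi_kP(j,x)}{P(j,k)}.$$

Truncate $\psi$ by keeping it to the left of the barrier, keeping only the first term on the barrier, and setting it to zero beyond. Applying $H-E$ to the truncation leaves only the entries $-\psi_k/P(j,k)$ at $j$ and $\psi_j/P(j,k)$ at $k$.

Define the pieces as differences of successive truncations. Then $\|(H-E)\psi^{(l)}\|\le2/R$. Each site meets at most two pieces, which gives (i). Pieces whose indices have equal parity have disjoint supports, and so do their images under $H-E$. The min–max principle gives (ii). ∎

### E. Extended and localized phases

**Proof of (a).** A Bloch wave $\chi_x=e^{ikx}\sum_jf_je^{ij(2\pi\beta x+\phi)}$ solves $H^0\chi=s\chi$ when

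$$v(f_{j+1}+f_{j-1})+2\cos(k+2\pi\beta j)f_j=sf_j.$$

This dual chain has the same $N$. Since $v<1$, it is localized for almost every $k$.

Let $G_K$ be the set of $s$ for which there are $k$ and a unit eigenvector $f$ with

$$|f_j|\le Ke^{-|j|/K},\qquad|e^{2ik}\omega^j-1|\ge\frac1{K(1+j^2)}\quad\text{for all }j.$$

The set $G_K$ is compact. Since $N$ is the $k$-average of the dual spectral measures, $N(G_K)\to1$. Fix $K$ with $N(G_K)>1-\eta/2$.

The waves $\chi$ and $\bar\chi$ have disjoint frequency sets, so their Wronskian is nonzero. It does not depend on $\phi$, and by compactness it is bounded away from zero.

By Lemma 2 it suffices to treat an eigenvalue $E$ within $CL^{-1+2\delta}$ of some $s\in G_K$. We use variation of constants, as in Ref. [22]. Write

$$(\psi_x,\tau_{x-1}\psi_{x-1})=\alpha_x(\chi_x,\chi_{x-1})+{\rm c.c.}$$

The transfer matrix for this vector is the straight one at energy $s$, multiplied on the left by

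$$1+\begin{pmatrix}1-\tau_x&E-s\\0&\tau_x-1\end{pmatrix}+O(\epsilon_x^2),\qquad\epsilon_x=|\tau_x-1|+|E-s|.$$

The first-order term is real and traceless, so its diagonal is imaginary in the Bloch basis. Therefore

$$\ln\Big|\frac{\alpha_{x+1}}{\alpha_x}\Big|={\rm Re}\Big\{e^{-2ikx}\big[(\tau_x-1)F_1+(E-s)F_2\big]\frac{\bar\alpha_x}{\alpha_x}\Big\}+O(\epsilon_x^2).$$

Here $F_{1,2}$ are functions of $2\pi\beta x+\phi$ whose Fourier coefficients decay exponentially, uniformly on $G_K$.

The condition on $k$ makes the partial sums of $e^{-2ikx}F_{1,2}$ bounded. The ratio $\bar\alpha_x/\alpha_x$ changes by $O(\epsilon_x)$ per step. Summation by parts thus bounds the total change of $\ln|\alpha_x|$ by

$$C\Big(1+\sum_x|\tau_{x+1}-\tau_x|+\sum_{x<L}\epsilon_x^2\Big)\le C'.$$

Normalization now gives (a). ∎

**Proof of (b).** Since $N$ is absolutely continuous, there are a constant $K$ and a compact $G\subset\Sigma$ with $N(G)>1-\eta/2$ such that $N([s\pm r])\le Kr$ for all $s\in G$ and $r>0$. Take $E$ within $CL^{-1+2\delta}$ of $G$.

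Tile the sites $x\ge L^{10\delta}$ by blocks with $n=\lfloor L^{4\delta}\rfloor$ interior sites, and put $w=1/n$. By Lemma 1, each interior has at most $3L^\delta$ eigenvalues within $w$ of $E$.

The function $\ln\max(|E-s|,w)$ has Lipschitz constant $n$ and variation $O(\ln L)$ on the relevant range. Lemma 1 and (3) therefore give

$$\Lambda\ge n\gamma(E)-CL^\delta\ln L-Cn^2L^{-10\delta}\ge\tfrac12n\ln v.$$

By (8), every block contains a barrier of strength $R=\exp(L^{2\delta})$.

In a dyadic range $[X,2X)$ of the chain, the number of eigenvalues within $2R^{-1/2}$ of $E$ is at most

$$XN([E\pm C/X])+2L^\delta\le CL^{2\delta}.$$

Lemma 4 then allows only $CL^{2\delta}\ln L$ large pieces in total, including those that straddle two ranges. All pieces except the first have length $O(n)$. So $|\psi_x|\le e^{-L^\delta}$ outside $L^{11\delta}$ sites. ∎

### F. Estimates for the straight critical chain

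From now on $v=1$. This subsection proves the auxiliary estimates needed for (c), and also part (d).

**Chiral gauge.** The straight chain with uniform hopping $\tau$ is $\tau(U+U^\dagger)+W+W^\dagger$, where $U$ is the shift and $W$ multiplies by $e^{i\phi}\omega^x$. These obey $UW=\omega WU$. The phase-averaged diagonal of $U^jW^k$ vanishes unless $j=k=0$.

The same two properties hold for $U=e^{-i\vartheta_x}T$ and $W=-e^{i\vartheta_x}T$, where $T$ is the shift and now $\vartheta_x=\pi\beta x+\vartheta/2$. Hence all spectral moments agree. The density of states $N_\tau$ therefore equals that of a chain with no onsite term and squared hoppings

$$b_x^2=(\tau-1)^2+4\tau\sin^2\vartheta_x.\tag{9}$$

At $\tau=1$ and $\vartheta=0$ the bond $b_0$ vanishes, leaving a half-line with $b_k=2|\sin\pi\beta k|$. Let $p_k(E)$ be its orthonormal polynomials and $\mu$ their orthogonality measure:

$$b_{k+1}p_{k+1}+b_kp_{k-1}=Ep_k,\qquad p_0=1,\qquad\Theta_n(E)=\sum_{k<n}|p_k(E)|^2.$$

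**An exact formula for the kernel.** Define power series $\Psi_\pm(\zeta)=\sum_{k\ge0}\Psi_k^\pm\zeta^k$ by $\Psi_0^\pm=1$ and

$$(1-\omega^{\pm k})\Psi^\pm_{k-1}+(1-\omega^{\mp(k+1)})\Psi^\pm_{k+1}=E\Psi_k^\pm.$$

Removing phases shows that $|\Psi^\pm_k|=|p_k|$. With $\zeta=e^{i\phi}$, substitution shows that

$$(-\zeta)^x\omega^{x(x+1)/2}\Psi_+(\omega^x\zeta)\quad\text{and}\quad(-\zeta)^{-x}\omega^{-x(x-1)/2}\Psi_-(\omega^x\zeta)$$

are formal solutions of $H^0\psi=E\psi$. Their Wronskian is independent of $x$. Multiplied by $-\zeta$, it is therefore a power series invariant under $\zeta\to\omega\zeta$, and so equals its constant term 1. Writing $P_x(\zeta)=P(0,x)$, we obtain

$$(-\zeta)^{x-1}\omega^{x(x-1)/2}P_x(\zeta)=\Psi_+(\zeta)\Psi_-(\omega^x\zeta)-\omega^{x^2}\zeta^{2x}\Psi_-(\zeta)\Psi_+(\omega^x\zeta).\tag{10}$$

The left side is a polynomial of degree $2x-2$. For $j<x$, its $j$th coefficient is $A_j(x)=\sum_{k+l=j}\Psi_k^+\Psi_l^-\omega^{lx}$. Reflecting the block gives $P_x(\zeta)=P_x(\omega^{-x}/\zeta)$, so the remaining coefficients repeat these moduli. The mean square of $P_x$ on the unit circle thus satisfies

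$$\sum_{j<x}|A_j(x)|^2\le\|P_x\|^2\le2\sum_{j<x}|A_j(x)|^2.$$

Apply (5) to $A_j(x)$, first over $1\le x\le n$ and then over $2n<x\le9n$. This gives

$$\sum_{x\le n}\|P_x\|^2\le8n\Theta_n^2,\qquad\sum_{x\le9n}\|P_x\|^2\ge n\Theta_n^2.$$

For a block of $n$ sites, let $\Gamma_B^2=\sum_{j<k\in B}|P(j,k)|^2$. This is the squared Hilbert–Schmidt norm of $\mathcal V$ on $B$. Since $P(j,j+x)=P_x(\omega^j\zeta)$, a second use of (5) gives

$$\frac n8\sum_{x\le n/8}\|P_x\|^2\le\Gamma_B^2\le7n\sum_{x\le n}\|P_x\|^2.$$

Hence, for every complex $E$ and every $\phi$,

$$m\Theta_m\le\Gamma_B\le8n\Theta_n,\qquad m=\lfloor n/72\rfloor.\tag{11}$$

**Lemma 5.** *Let $E$ be real, $n\ge2$ and $n\gamma(E)\le c$. Then $\Theta_{2n}\le C\Theta_n$. For blocks of $n$ sites, $\Gamma_B\asymp n\Theta_n\le Cn^C$. For adjacent such blocks $B,B'$, every real solution of $H^0\chi=E\chi$ obeys*

$$\|\chi\|_{B'}\le C\|\chi\|_B.\tag{12}$$

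*The constants are absolute.*

*Proof.* By (11), $F(y)=\sum_k|p_k|^2e^{-2ky}$ converges for $y>y_0=36\gamma(E)$. Let $\nu$ and $\sigma^2$ be the mean and variance of $k$ under these weights. Then $(\ln F)'=-2\nu$ and $\nu'=-2\sigma^2$. We first show that

$$\nu\le C_1(\sigma+1/y)\qquad(y_0<y\le1).\tag{13}$$

Put $h_\pm(\vartheta)=\Psi_\pm(e^{-y+i\vartheta})/\sqrt F$. In $L^2(d\vartheta/2\pi)$ these functions have norm 1, and $\|(\partial_\vartheta-i\nu)h_\pm\|=\sigma$. Hence ${\rm Var}|h_\pm|^2\le4\pi\sigma$.

Choose a Fibonacci number $M$ between $A=40\pi\sigma+2/y$ and $2A$. By (4), the average of $|h_\pm(\vartheta\pm2\pi\beta x)|^2$ over $M\le x<2M$ lies in $[0.9,1.1]$, for all signs and all $\vartheta$.

Divide (10) by $F$, set $\zeta=e^{-y+i\vartheta}$, and take root-mean-square norms over $\vartheta$ and these $x$. Call the first term on the right $h$. Then

$$\|h\|^2\ge0.9,\qquad\|(\partial_\vartheta-2i\nu)h\|\le2\sqrt{1.1}\,\sigma.$$

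The second term has squared norm at most $1.1e^{-8}$, and the left side has only frequencies below $4M$. So the part of $h$ below frequency $4M$ has norm at least $0.9$. This forces $0.9(2\nu-4M)\le2\sqrt{1.1}\,\sigma$, which proves (13). We may take $C_1\ge1$.

Now let $2y_0<y\le1$, and suppose $\nu(y)\ge4C_1/y$. Since $\nu$ is decreasing, (13) gives $\sigma\ge\nu/(2C_1)$ throughout $[y/2,y]$. On that interval $(1/\nu)'\ge1/(2C_1^2)$, so $1/\nu(y)\ge y/(4C_1^2)$. In every case, then, $\nu(y)\le C_2/y$ with $C_2=4C_1^2$.

At $y=2C_2/n$, Markov's inequality puts at least half of $F$ in the terms $k<n$. Integrating $(\ln F)'$ gives

$$\Theta_{2n}\le e^4F(1/n)\le CF(2C_2/n)\le2C\Theta_n$$

for $n\ge2C_2$. Smaller $n$ are trivial because $E$ is bounded. The estimate for $\Gamma_B$ follows from (11).

Finally, let $Q_B$ be the Gram matrix on $B$ of two real solutions with unit Wronskian. The Cauchy–Binet formula gives $\det Q_B=\Gamma_B^2$. So $\det Q_{B\cup B'}\le C\det Q_B$, while $Q_{B\cup B'}\ge Q_B$. Together these imply $Q_{B\cup B'}\le CQ_B$, which is (12). ∎

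**Proof of (d).** Let $E_l$ be the eigenvalues of the open straight chain. By (3) and Lemma 5,

$$\sum_l\gamma(E_l)=\int\ln|\det(s-H^0_{[0,L)})|\,dN(s)\le C\ln L.$$

All but $\eta L$ of them therefore have $\gamma(E_l)\le C\ln L/(\eta L)$. For these, Lemma 5 applies with $n\asymp\eta L/\ln L$.

Extend $\psi$ to a solution on $\mathbb Z$. Crossing the chain takes $O(\eta^{-1}\ln L)$ blocks. So (12) gives $\|\psi\|_B\ge L^{-C/\eta}$ on a block containing any chosen pair $x,x+1$. Since $\|\psi\|_B\le\Gamma_B(|\psi_x|+|\psi_{x+1}|)$, (d) follows. ∎

**Lemma 6.** *For $E\in\Sigma$ and $I=[E\pm\rho]$ with $0<\rho\le1$,*

$$c_\delta\,\rho^{1+\delta}\le\mu(I)N(I)\le C\rho.\tag{14}$$

*The upper bound also holds, trivially, for $\rho>1$.*

*Proof.* Put $\rho_n=1/(n\Theta_n(E))$. Then $\rho_{2n}\asymp\rho_n$, and $\rho_{Kn}\le\rho_n/K$. We first show that

$$N([E\pm c\rho_n])\le\frac3n,\qquad N([E\pm C\rho_n])\ge\frac1{3n}.\tag{15}$$

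If a vector on $B$ vanishes at the first site, (7) gives $\|\varphi\|\le\Gamma_B\|(H_B^0-E)\varphi\|$. So $H^0_B$ has at most one eigenvalue closer to $E$ than $1/\Gamma_B$. Averaging over the phase proves the first bound.

For the second, take three consecutive blocks $B_1,B_2,B_3$ of length $n$ and a real solution $\chi\ne0$. The matrix $P(j,k)$ on a block is real, antisymmetric and of rank two. Both of its nonzero singular values therefore equal $\Gamma_B$.

It follows that for $l=1,3$ there is $f^{(l)}$, supported in $B_l$ and of norm $\|\chi\|_{B_l}/\Gamma_{B_l}$, with $\sum_jP(j,k)f^{(l)}_j=\chi_k$ for all $k$. The vector $\varphi=\mathcal V(f^{(1)}-f^{(3)})$ is supported in the three blocks and equals $\chi$ on $B_2$. By (12), $\|(H^0-E)\varphi\|\le C\rho_n\|\varphi\|$. Disjoint triples give orthogonal vectors with orthogonal images, which proves the second bound.

Choose $n$ with $\rho_n\asymp\rho$. Then (15) gives

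$$N(I)\asymp1/n,\qquad\Theta_n(E)\asymp N(I)/\rho,\qquad c\rho\le N(I),\qquad N([E\pm2\rho])\le CN(I).\tag{16}$$

*Upper bound.* For complex $z$ with $|z-E|\le c\rho_n$, the equation for $\mathcal V_z$ gives $\Gamma_B(z)\le2\Gamma_B(E)$ on a block of $72n$ sites. By (11), $\Theta_n(z)\le C\Theta_n(E)$.

Cauchy's estimate now shows that $\mathcal K(s)=\sum_{k<n}p_k(E)p_k(s)$ is at least $\Theta_n(E)/2$ on $[E\pm c'\rho_n]$. But $\int\mathcal K^2d\mu=\Theta_n(E)$. This interval therefore has $\mu$-measure at most $4/\Theta_n(E)$. Choosing $n$ with $\rho\le c'\rho_n\asymp\rho$ and using (16) gives the upper bound. For $\rho$ of order one the bound is trivial.

*Lower bound.* Let $s\in\Sigma$ divide $I$ into two parts of equal $N$-measure, and put $M=\lceil C_\delta N(I)^{-1-\delta}\rceil$. Apply Lemma 1, with exponent $\delta/2$, to the chain (9). It shows that $p_M$ has at least two zeros in $I$ on each side of $s$.

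The Markov–Stieltjes inequality [23] then gives $\mu(I)\ge1/\Theta_M(s)$. Indeed, the Gaussian quadrature with a node at $s$ has weight $1/\Theta_M(s)$ there. This weight is at most the measure between the two neighboring nodes, and interlacing places both of them in $I$.

By (16), $N([s\pm\rho])\asymp N(I)$. Lemma 5 and (16), applied at $s$, give

$$\Theta_M(s)\le C_\delta N(I)^{-C\delta}\,N(I)/\rho.$$

Use $N(I)\ge c\rho$ and rename $\delta$. ∎

We also need an estimate in the gaps. Let $s$ be real with $w={\rm dist}(s,\Sigma)>0$. The function $\gamma$ is nonnegative, and harmonic off $\Sigma$. Harnack's inequality in a disk gives $\gamma(s+iw/2)\le3\gamma(s)$. In the upper half-plane it shows that $\gamma(s+it)/t$ is nonincreasing. By (3), $\gamma(s+it)-\gamma(s)\ge\frac12(\ln2)N([s\pm t])$. Therefore

$$N([s\pm t])\le C\gamma(s)\,t/w\qquad(t\ge w/2).\tag{17}$$

**Lemma 7.** *Let $E_0\in\Sigma$, $I=[E_0\pm\rho]$ and $0<r\le\min(\rho,1)$.*

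*(i) The set $\Sigma\cap I$ is covered by $C_\delta r^{-\delta}(\rho/r)^{1/2}$ intervals of length $r$.*

*(ii) Let $\rho\le1$. The points $s\in I$ with ${\rm dist}(s,\Sigma)\ge r$ and $\gamma(s)\le\gamma_0$ are covered by intervals, each of length at least $r$, of total length at most $C_\delta r^{-\delta}\gamma_0\rho/N(I)$.*

*Proof.* (i) Take a maximal family of $M$ disjoint intervals $J_l$ of radius $r$ centered in $\Sigma\cap I$. By (14) and the Cauchy–Schwarz inequality,

$$M\sqrt{c_\delta r^{1+\delta}}\le\sum_l\sqrt{\mu(J_l)N(J_l)}\le C\sqrt\rho.$$

The doubled intervals cover $\Sigma\cap I$.

(ii) Let $s'$ be the point of $\Sigma$ nearest to $s$, and put $J=[s'\pm|s-s'|]$. By (17), $N(J)\le C\gamma_0$. So (14) gives $|J|\le C_\delta r^{-\delta}\gamma_0\mu(J)$. Vitali's covering lemma provides a disjoint subfamily whose fivefold dilations cover all these points. Its total $\mu$-measure is at most $\mu([E_0\pm3\rho])\le C\rho/N(I)$. ∎

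### G. Confinement on the critical spiral

The idea is that the hopping gradient sweeps a fixed energy across the local spectrum. Near site $X$, the sweep over $n$ sites is of order $n/X^2$. It matches the critical energy scale $n^{-2}$ at $n=X^{2/3}$. We show that at most about $X^{1/6}$ stretches of this length can carry the state.

**The local spectrum.** Divide the hoppings in (9) by $\sqrt\tau$. Bonds with $|\sin\vartheta_x|<1/n$ have density $O(1/n)$. Every other bond differs from its value at $\tau=1$ by at most $Cn(\tau-1)^2$. The rank and norm bounds for eigenvalue counts give, with $\Delta'=Cn(\tau-1)^2$,

$$N(E/\sqrt\tau-\Delta')-C/n\le N_\tau(E)\le N(E/\sqrt\tau+\Delta')+C/n.$$

Let $B\subset[X,2X)$ have $n$ sites, and let $x$ lie in or next to $B$. By (2), the hoppings in $B$ equal $\tau_x+O(n/X^2)$. Also $(\tau_x-1)^2=O(X^{-2})$ and $\tau_x^{-1/2}=1-g/2x+O(X^{-2})$. Lemma 1 now shows that the eigenvalues $E_l$ of $H_B$ satisfy

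$$nN(s-\Delta)-L^\delta\le\#\{l:(1-g/2x)E_l\le s\}\le nN(s+\Delta)+L^\delta,\qquad\Delta=Cn/X^2.\tag{18}$$

Thus an energy $E$ appears at site $x$ as the energy

$$s_x=E\,(1-g/2x)$$

of the straight critical chain.

**Typical energies.** Divide the sites $x\ge L^{5/6}$ into dyadic ranges $[X,2X)$, and put $\rho=L^{3\delta}/X$ in each. By Lemma 7(i), all of $\Sigma$ is covered by $C\rho^{-1/2-\delta}$ intervals of length $\rho$. So the condition

$$N([E_0\pm\rho])\ge\rho^{1/2+2\delta}\tag{19}$$

fails only on a set of $N$-measure $O(\rho^\delta)$.

Let $G$ be the set of $E_0\in\Sigma$ that satisfy (19) in every range and have $|E_0|\ge e_0$. For a small fixed $e_0>0$, we have $N(G)>1-\eta/2$. By Lemma 2, it suffices to treat an eigenvalue $E$ within $CL^{-1+2\delta}$ of some $E_0\in G$.

In each range, $s_x$ stays in $I=[E_0\pm\rho]$. Because $g>0$, it moves monotonically, in steps $\asymp X^{-2}$.

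**Good and bad blocks.** Tile the range by blocks with $n=\lfloor X^{2/3}\rfloor$ interior sites. Put

$$r=L^\delta X^{-4/3},\qquad\gamma_0=L^{4\delta}X^{-2/3}.$$

Call a block *good* if its first site $x$ has $w_x\equiv{\rm dist}(s_x,\Sigma)>r$ and $\gamma(s_x)>\gamma_0$. Otherwise call it *bad*.

By Lemma 7 and (19), the bad values of $s_x$ are covered by intervals of length at least $r$ and total length at most

$$L^{C\delta}\big[(r\rho)^{1/2}+\gamma_0\rho^{1/2}\big]\le L^{C'\delta}X^{-7/6}.$$

Across one block, $s_x$ moves by less than $r$. The bad blocks therefore contain at most $L^{C\delta}X^{5/6}$ sites.

**Good blocks contain barriers.** In a good block $\Delta/w_x\le CL^{-\delta}$. By (18), at most $2L^\delta$ interior eigenvalues lie within $w=w_x/2$ of $E$. Integrating (18) against $\ln\max(|s-s_x|,w)$ gives

$$\Lambda\ge n\int\ln(|s-s_x|-\Delta)\,dN(s)-CL^\delta\ln L.$$

Here we used $0<1-g/2x<1$ and $\sum\ln\tau=O(1)$ over the block. By (17),

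$$\int\frac{dN(s)}{|s-s_x|}\le\frac{C\gamma(s_x)\ln L}{w_x}.$$

So the integral in the bound for $\Lambda$ is at least $\gamma(s_x)(1-CL^{-\delta}\ln L)$. Hence $\Lambda\ge cL^{4\delta}$. By (8), every good block contains a barrier of strength $R=\exp(L^{2\delta})$.

**Counting the large pieces.** Apply Lemma 4 with one barrier from each good block. Call a piece *short* if its two barriers lie in adjacent good blocks of the same range.

The other pieces are supported in bad blocks, in sites left over from the tiling, in the core $x<L^{5/6}$, and in blocks adjoining these or the ends of a range. Together they occupy at most $L^{5/6+C\delta}$ sites.

Label a short piece by the first site $x$ of its left block. Group the short pieces in a range according to $w_x\in[t,2t)$, where $t$ is dyadic between $r$ and $\rho$. Fix a small constant $c_1$. By Lemma 7(i), the values $s_x$ in one group lie in at most $L^{C\delta}(\rho/t)^{1/2}$ intervals of length $c_1t$.

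The pieces belonging to one such interval fit into a block of at most $Cc_1tX^2+2n+4$ sites. For small $c_1$, the shift $\Delta$ in (18) for this block is at most $t/4$. Since $w_x\ge t$, the block has at most $2L^\delta$ eigenvalues within $t/4$ of $E$. As $2R^{-1/2}<t/4$, Lemma 4(ii) allows it at most $4L^\delta$ large pieces.

Summing over $t$, the range contains at most

$$L^{C\delta}(\rho/r)^{1/2}\le L^{C'\delta}X^{1/6}$$

large short pieces, each of length $O(X^{2/3})$. Now sum over the ranges and use Lemma 4(i). We find $|\psi_x|\le e^{-L^\delta}$ outside $L^{5/6+C\delta}$ sites. This is the first claim of (c).

**No site carries a large weight.** By completeness, at most $3L^{3/4}$ eigenstates have weight above $L^{-1/4}$ on the sites $x<2\sqrt L$. Discard them.

For $x\ge2\sqrt L$, take $B=(x-n,x]$ with $n=\lfloor L^{c_0}\rfloor$. Let $\chi$ solve $H^0\chi=E_0\chi$ and agree with $\psi$ on the first two sites of $B$. On the interior of $B$, the vector $(H^0-E_0)\psi$ has norm $O(L^{-1/2})$. For a small absolute $c_0$, (7) and Lemma 5 give

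$$\|\psi-\chi\|_B\le Cn^CL^{-1/2}\le L^{-1/4}.$$

By (12), doubling an interval that ends at $x$ multiplies the weight of $\chi$ by at least $1+c$. Hence $\chi_x^2\le Cn^{-c}\|\chi\|_B^2\le4Cn^{-c}$. It follows that $\psi_x^2\le L^{-d_*}$ for an absolute $d_*>0$. This completes the proof of (c) and of the theorem. ∎

## III. Conclusion

The spiral acts on the AA chain in two ways. First, it lengthens the distant bonds by the factor $\sqrt{1+\kappa^2}$, which lowers the threshold to the exact value (6). At any other fixed $\lambda>0$, typical eigenstates of a long chain are fully extended or localized. The multifractal window of Ref. [6] therefore does not survive for typical states as $L\to\infty$.

Second, the spiral leaves a $1/x$ gradient in the hopping, which matters at the critical point. Typical states of the straight critical chain have at least power-law amplitude everywhere. On the spiral they have stretched-exponentially small amplitude on all but $L^{5/6+\varepsilon}$ sites, yet their fractal dimensions stay positive. This holds for every nonzero winding. The difference is clearest in the moments with small $q$, which could be measured from waveguide intensity profiles.

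The theorem does not describe the exceptional fraction of states, such as those bound to an edge or to the center of the spiral. Nor does it determine how $D_q$ depends on $q$ at $\lambda_c$. The exponent $5/6$ allows a state to resonate among about $L^{1/6}$ separate wells. We expect that it can be lowered to $2/3$ for generic parameters, but we have not proved this.
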